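# Sharper logarithmic asymptotics for polynomial threshold functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anthony proved that the logarithm of the number of degree-$d$ polynomial threshold functions in $n$ variables matches the logarithm of the hyperplane-arrangement bound, with relative error $O((\log n)^2/n)$ uniformly in $d$. We improve the uniform error to $O(n^{-2})$. For $10^{-4}n\le d<n/2$, where the previous bounds were no smaller than order $1/n$, we obtain $O(\exp(-c(\sqrt n+n-2d)))$. The proofs rest on a new threshold estimate for Reed–Muller codes and on a count of biased quadratic polynomials modulo an exponentially large prime.

## 1. Introduction

Let $V=\{0,1\}^n$, $N=2^n$ and $m=m_{n,d}=\sum_{i\le d}\binom ni$. Let $T_{n,d}$ be the number of functions $V\to\{\pm1\}$ that are the sign of a real polynomial of degree at most $d$ with no zero on $V$. The classical arrangement bound [C] is
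$$T_{n,d}\le Q_{n,d}:=2\sum_{i=0}^{m-1}\binom{N-1}{i}.$$
Define the additive and relative errors
$$D_{n,d}=\log_2Q_{n,d}-\log_2T_{n,d},\qquad E_{n,d}=\frac{D_{n,d}}{\log_2Q_{n,d}}.$$
Throughout, $n$ is sufficiently large, constants are absolute, and $\delta=10^{-4}$.

### Previous results

Zuev [Z] proved that $E_{n,1}\to0$, and Kahn, Komlós and Szemerédi [KKS] proved that $D_{n,1}=O(n)$. Baldi and Vershynin [BV] proved that $E_{n,d}\to0$ for $d=o(\log n)$. Anthony [A1, Theorem 1] proved the uniform bound
$$E_{n,d}=O((\log n)^2/n)\qquad(1\le d\le n).$$
To my knowledge, this is the best previous uniform bound, and the best bounds in individual ranges are the following.

1. Xie [X, Theorem 1] proved $T_{n,1}=2\binom{N-1}{n}(1+O(n^{-99}))$. Hence $E_{n,1}=O(n^{-101})$.
2. For $2\le d\le\delta n$, we have $D_{n,d}=O(n^2)$ and $E_{n,d}=O(n/m)$ [A1, Theorem 2].
3. For $\delta n<d<n/2$, the bounds on $E_{n,d}$ range from $O(1/n)$ to $O((\log n)^2/n)$ [A1, Theorems 3 and 4]. None gives $D_{n,d}=o(m)$.
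4. For $d\ge n/2$, we have $T_{n,d}=(1-o(1))2^N$ [A2, Theorem 1]. Hence $E_{n,d}=o(2^{-n})$.

### New results

**Theorem 1.** *There are $C,c>0$ such that, for all $1\le d\le n$,*
$$E_{n,d}\le\frac{C}{n^2}\qquad\text{and}\qquad E_{n,d}\le C\left(\frac n{m_{n,d}}+e^{-c\sqrt n}\right).$$

In particular, whenever $d\to\infty$, the error is smaller than every power of $1/n$.

The previous bounds fall short of $O(n^{-2})$ in range 3 and at $d=2$. The next two theorems treat these cases. Put
$$\Delta=\sqrt n+n-2d.$$

**Theorem 2.** *For $\delta n\le d<n/2$, we have $D_{n,d}\le Cme^{-c\Delta}$ and $E_{n,d}\le Ce^{-c\Delta}$.*

**Theorem 3.** *We have $D_{n,2}=O(n)$, and hence $E_{n,2}=O(n^{-2})$.*

The *evaluation vector* $A_x\in\{0,1\}^m$ lists the values at $x$ of the multilinear monomials of degree at most $d$. A *$t$-random* set contains each point independently with probability $t$. Put $\alpha=m/N$. Theorem 2 follows from a statement about Reed–Muller codes.

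**Theorem 4.** *Let $\delta n\le d<n/2$, and let $U\subseteq V$ be $\alpha$-random. Then*
$$\mathbb E\operatorname{rank}_{\mathbb F_2}\{A_x:x\in U\}\ge m(1-Ce^{-c\Delta}).$$

This confines the bit-erasure transition of these codes to a window of relative width $O(e^{-c\Delta/2})$ around capacity. At constant rate, the Bourgain–Kalai inequality, as used in [K+] and [A2], gives width $O(1/(n\log n))$.

The proof of Theorem 3 also shows that $m_{n,2}$ independent uniform points have quadratic evaluation vectors that are linearly dependent over $\mathbb R$ with probability $O(2^{-cn})$. Luh [L] proved the bound $(\log n)^{O(1)}/\sqrt n$.

The stronger conjecture $T_{n,d}\sim Q_{n,d}$ for $2\le d<n/2$ is not settled here.

### Quoted counting tools

Write $H_2$ for binary entropy. Besides items 1, 2 and 4 above, we use three known facts.

**(F1)** $T_{n,d}$ is at least the number of distinct real subspaces spanned by sets of evaluation vectors. This is due to Zuev; see [A1, §2.2].

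**(F2)** If $d<n$ and $U$ is $t$-random, then [A1, §4.2.1]
$$\log_2T_{n,d}\ge NH_2(t)-NH_2\!\left(\frac{\mathbb E(|U|-\operatorname{rank}_{\mathbb F_2}\{A_x:x\in U\})}{N}\right)-O\!\left(\frac{mn^2}{2^d}+n\right).$$

**(F3)** If $1\le d<n/2$, then $m\le\frac12NH_2(\alpha)\le\log_2Q_{n,d}\le NH_2(\alpha)+1$. This is [A1, Lemma 2(iii)] together with $H_2(\alpha)\ge2\alpha$.

## 2. Proof of Theorem 4

In this section all linear algebra is over $\mathbb F_2$, and $\delta n\le d<n/2$. Thus $\alpha\le1/2$ and $m\ge2^d\ge2^{\delta n}$.

### 2.1 Set-up

For a subset $S$ of a cube, let $r_b(S)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $b$. It is zero if $b<0$. Let $B_\nu$ be a binomial variable with parameters $\nu$ and $1/2$, and put $\Phi_\nu(b)=\Pr(B_\nu\le b)$. A $\nu$-dimensional cube has $r_b=2^\nu\Phi_\nu(b)$.

Write $r=r_d$, and let $\operatorname{cl}(S)$ be the set of $x$ such that $A_x$ lies in the span of $\{A_y:y\in S\}$. For a $t$-random set $U$, define
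$$Y=\{x\in V:x\in\operatorname{cl}(U\setminus\{x\})\},\qquad h(t)=\Pr(x\in Y).$$
The affine group of $\mathbb F_2^n$ preserves $r$ and is doubly transitive. So $h$ does not depend on $x$. It is nondecreasing, and Russo's formula gives
$$\frac{d}{dt}\mathbb E\,r(U)=N(1-h(t)).\tag{1}$$
These facts, and the equality of influences used below, are the starting point of Kudekar et al. [K+].

We show that a slow transition of $h$ would give $Y$ two incompatible properties. First, $Y$ would look like a random set on every small subcube, which forces its rank to be large. Second, on a subcube of small codimension, almost all of $Y$ would have small rank. The use of a subcube whose code has nearly the same rate is inspired by Reeves and Pfister [RP].

The first assertion of the next lemma is the closure bound of Nie and Wang [NW].

**Lemma 5.** *Let $b\ge0$, $P=\Phi_\nu(b)$ and $\mu=2^\nu P$. For $S\subseteq\mathbb F_2^\nu$, the proportion of $x$ with $r_b(S\cup\{x\})>r_b(S)$ is at least $1-r_b(S)/\mu$. If $S$ is $u$-random, then*
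$$\mathbb E[1-r_b(S)/\mu]\le(1-u)^{1/P}.$$

*Proof.* Fix $\mu$ points whose evaluation vectors form a basis. Every translate of this set also gives a basis, so it contains at least $\mu-r_b(S)$ points that increase the rank of $S$. Averaging over translates proves the first assertion.

Call the expectation $g(u)$. Russo's formula and the first assertion give $-\mu g'(u)\ge2^\nu g(u)/(1-u)$. Integrate, using $g(0)=1$. ∎

### 2.2 The set $Y$ is locally random

Let $\sigma(t)=\operatorname{Cov}(1_{x\in Y},1_{y\in Y})$ for $x\ne y$. This does not depend on the pair. Both indicators are increasing in $U$, so $\sigma(t)\ge0$ by Harris's inequality.

**Lemma 6.** $\displaystyle\int_0^\alpha\sigma(t)\,dt\le16\alpha m^{-1/3}$.

*Proof.* Fix $t\le\alpha$ and put $\zeta=|V\setminus\operatorname{cl}(U)|/N$. Then $\mathbb E\zeta=(1-t)(1-h(t))$. For $x\ne y$,
$$\mathbb E\zeta^2\ge\Pr(x,y\notin\operatorname{cl}(U))=(1-t)^2\Pr\bigl(x,y\notin\operatorname{cl}(U\setminus\{x,y\})\bigr)\ge(1-t)^2\Pr(x,y\notin Y).$$
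Since $t\le1/2$, this gives $\sigma(t)\le4\operatorname{Var}\zeta$.

Let $\tau=\alpha m^{-1/3}$, let $U'$ be an independent $\tau$-random set, and put
$$\Gamma(U)=\mathbb E_{U'}\,r(U\cup U')-r(U).$$
Only points outside $\operatorname{cl}(U)$ can increase the rank, so $0\le\Gamma\le\tau N\zeta$. The set $U\cup U'$ is $(t+\tau(1-t))$-random, so (1) gives
$$\mathbb E\Gamma\ge\tau N(1-t)(1-h(t+\tau)).$$
Hence $R=\zeta-\Gamma/(\tau N)$ lies in $[0,1]$ and satisfies $\mathbb ER^2\le\mathbb ER\le h(t+\tau)-h(t)$.

Changing the membership of one point in $U$ changes $\Gamma$ by at most $1$. The Efron–Stein inequality therefore gives $\operatorname{Var}\Gamma\le Nt(1-t)\le m$. Since $\tau N=m^{2/3}$,
$$\operatorname{Var}\zeta\le2m^{-1/3}+2\bigl(h(t+\tau)-h(t)\bigr).$$
The lemma follows because $\int_0^\alpha(h(t+\tau)-h(t))\,dt\le\tau$. ∎

For increasing functions of independent variables, small covariances imply approximate independence. This principle goes back to Newman [N].

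**Lemma 7.** *Let $K\subseteq V$, let $Y'$ be an $h(t)$-random subset of $K$, and let $\varphi$ map subsets of $K$ to $[0,1]$. Then*
$$|\mathbb E\varphi(Y\cap K)-\mathbb E\varphi(Y')|\le|K|^2\sigma(t).$$

*Proof.* Let $X_1,\dots,X_{|K|}$ be the indicators of $Y$ on $K$. Replace them by independent Bernoulli variables with the same mean, one at a time, starting from the last.

Up to sign, replacing $X_i$ changes the expectation by $\operatorname{Cov}(X_i,\psi)$, for some function $\psi=\psi(X_1,\dots,X_{i-1})$ with $|\psi|\le1$. Both functions $2\sum_{i'<i}X_{i'}\pm\psi$ are increasing in the indicators, and hence in $U$. Harris's inequality gives $|\operatorname{Cov}(X_i,\psi)|\le2(i-1)\sigma(t)$. Sum over $i$. ∎

### 2.3 Two upper bounds on rank

Let $0<\eta\le\delta/13$ be a constant, to be fixed in Lemma 10. Put
$$j=\lceil\eta\Delta\rceil,\qquad k=\lfloor\delta n/12\rfloor,\qquad l=n-j-k.$$
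Let $H$ be the subcube on which the first $j$ coordinates vanish. Write $a_b=\Phi_{n-j}(b)$, so that $r_b(H)=|H|a_b$ and $a_{d-j}\le\alpha\le a_d$. Define
$$S=\{x\in Y\cap H:\ x\in\operatorname{cl}(U\setminus\{x,y\})\text{ for every }y\in H\setminus\{x\}\}.$$

**Lemma 8.** *For $x\in H$, we have $\Pr(x\in Y\setminus S)\le2^{-j}th'(t)$. Moreover,*
$$\mathbb E\,r_d(S)\le|H|\bigl(a_d-t(1-h(t))\bigr),\qquad \mathbb E\,r_{d-j}(S)\le|H|\,th(t).$$

*Proof.* By Russo's formula and double transitivity, each $y\ne x$ is pivotal for the event $x\in Y$ with probability $h'(t)/(N-1)$. If $x\in Y\setminus S$, then some $y\in U\cap H$ is pivotal. The union bound proves the first assertion.

Let $W=(U\cap H)\setminus Y$. No point of $W$ occurs in a linear relation among the vectors of $U$. Thus the vectors of $W$ are independent modulo the span of $U\setminus W$. We claim that
$$S\subseteq\operatorname{cl}(U\setminus W).\tag{2}$$
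A point of $S\cap U$ belongs to $U\setminus W$. For $x\in S\setminus U$, write $A_x$ as a sum of distinct vectors of $U$. Suppose this sum uses some $y\in W$. Since also $x\in\operatorname{cl}(U\setminus\{y\})$, we get $y\in\operatorname{cl}(U\setminus\{y\})$, contradicting $y\notin Y$. This proves (2).

It follows that $r(S)+|W|=r(S\cup W)\le r(H)$. The events $x\in U$ and $x\in Y$ are independent, so $\mathbb E|W|=|H|t(1-h(t))$. This gives the first rank bound.

Now let $g$ be a polynomial on $H$ of degree at most $d-j$ that vanishes on $U\cap H\cap Y$. Its extension by zero to $V$ has degree at most $d$ and vanishes on $U\setminus W$. By (2), it vanishes on $S$. Therefore $r_{d-j}(S)\le|U\cap H\cap Y|$. Taking expectations gives the second rank bound. ∎

### 2.4 A lower bound on rank

Let $P_b=\Phi_k(b-B_l)$. This is a random variable in $[0,1]$ with mean $a_b$. Define
$$\kappa_b(u)=\mathbb E\bigl[P_b(1-u)^{1/P_b}\bigr],$$
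where the integrand is zero if $P_b=0$. The function $\kappa_b$ is convex on $[0,1]$, with $\kappa_b(0)=a_b$ and $\kappa_b(1)=0$. When $h(t)>0$, put
$$\mathcal E(t)=e^{-n}+4^k\sigma(t)+\frac{n2^{-j}th'(t)}{h(t)}.$$

**Lemma 9.** *If $h(t)>0$, then for every $b$,*
$$\mathbb E\,r_b(S)\ge|H|\bigl(a_b-\kappa_b(h(t))-a_b\mathcal E(t)\bigr).$$

*Proof.* Abbreviate $h(t)$ to $h$. Write $H=\mathbb F_2^k\times\mathbb F_2^l$ with coordinates $(x,z)$, and put $K_y=\mathbb F_2^k\times\{y\}$.

For each $y$, consider the polynomials $g(x)\prod_{i:y_i=1}z_i$ with $\deg g\le b-|y|$. They restrict to $g$ on $K_y$, and they vanish on $K_{y'}$ unless $y'\ge y$ coordinatewise. Their evaluation matrix on $S$ is therefore block triangular, and
$$r_b(S)\ge\sum_y r_{b-|y|}(S\cap K_y).\tag{3}$$

Fix $K=K_y$ with $i=b-|y|\ge0$, and put $P=\Phi_k(i)$. Let $R$ be an independent $\theta$-random subset of $K$, where $\theta=\min\{1,nP/h\}$. Then
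$$r_i(S\cap K)\ge r_i(Y\cap R)-|(Y\setminus S)\cap R|.$$
Apply Lemma 7 to $\varphi(Z)=\mathbb E_R[1-r_i(Z\cap R)/(2^kP)]$, and then apply Lemma 5. This gives
$$1-\frac{\mathbb E\,r_i(Y\cap R)}{2^kP}\le(1-\theta h)^{1/P}+4^k\sigma(t)\le(1-h)^{1/P}+e^{-n}+4^k\sigma(t).$$
By Lemma 8 and $\theta\le nP/h$,
$$\mathbb E|(Y\setminus S)\cap R|\le2^kP\cdot n2^{-j}th'(t)/h.$$
Thus $\mathbb E\,r_i(S\cap K)\ge2^kP\bigl(1-(1-h)^{1/P}-\mathcal E(t)\bigr)$. Substitute this in (3). ∎

### 2.5 A binomial estimate

The next lemma shows that Lemmas 8 and 9 conflict when $t$ is close to $\alpha$ and $\mathcal E(t)$ is negligible.

**Lemma 10.** *There are constants $\eta>0$ and $0<c_0<1$ such that every $u\in[0,1]$ satisfies at least one of*
$$\kappa_d(u)\le(1-c_0)\alpha(1-u),\tag{4}$$
$$a_{d-j}-\kappa_{d-j}(u)\ge(1+c_0)\alpha u.\tag{5}$$

*Proof.* It suffices to find one $u_*\in(0,1)$ satisfying both. Convexity then gives (4) for $u\ge u_*$ and (5) for $u\le u_*$. Let $A$ be a large constant, chosen in Case 1.

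**Case 1: $n-2d\ge A\sqrt n$.** Write $d=(1/2-\varepsilon)n$. Then $j\le5\eta\varepsilon n$. Let
$$I(z)=(1-H_2(\tfrac12-z))\ln2=\sum_{i\ge1}\frac{(2z)^{2i}}{2i(2i-1)}.$$
The function $I(z)/z^2$ is continuous on $[0,1/2]$ and increases from $2$ to $4\ln2<3$. We use the standard binomial tail estimates: $\Phi_\nu((1/2-z)\nu)$ is at most $e^{-\nu I(z)}$, and it equals $e^{-(1+o(1))\nu I(z)}$ as $z^2\nu\to\infty$, uniformly in $0<z\le1/2$.

Put $\lambda=nI(\varepsilon)\ge A^2/2$ and $v=e^{-\delta\lambda/2000}$. Both $a_d$ and $a_{d-j}$ are binomial tails with $\nu=n-j$ and $z=\varepsilon(1+O(\eta))$. So we can fix $A$ such that, for all sufficiently small $\eta$,
$$v\le\tfrac14,\qquad j\le\varepsilon k/6,\qquad ve^{-\lambda}\le a_{d-j}\le\alpha\le e^{-\lambda},\qquad a_d\le e^{-\lambda}/v.$$

Take $u_*=e^{-\varepsilon^2k/16}$. Since $k\ge\delta n/13$ and $\lambda\le3\varepsilon^2n$, we have $u_*\le v^3$.

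Let $b\in\{d,d-j\}$. By Hoeffding's inequality, $P_b>u_*^2$ implies $b-B_l>k/2-\varepsilon k/4$. This in turn implies
$$B_l\le l/2-\varepsilon(n-k/3).$$
Now use the monotonicity of $I(z)/z^2$ and the inequality $(n-k/3)^2\ge l(n+k/3)$. They give
$$\Pr(P_b>u_*^2)\le e^{-I(\varepsilon)(n-k/3)^2/l}\le e^{-I(\varepsilon)(n+k/3)}\le v^3e^{-\lambda}.$$
If $0<P_b\le u_*^2$, then $(1-u_*)^{1/P_b}\le e^{-1/u_*}\le u_*^2$. Therefore
$$\kappa_b(u_*)\le v^3e^{-\lambda}+a_du_*^2\le2v^3e^{-\lambda}.$$
It follows that
$$\kappa_d(u_*)\le2v^2\alpha\le\tfrac12\alpha(1-u_*),\qquad a_{d-j}-\kappa_{d-j}(u_*)\ge(v-2v^3)e^{-\lambda}\ge2\alpha u_*.$$
So (4) and (5) hold at $u_*$ for every $c_0\le1/2$.

**Case 2: $n-2d<A\sqrt n$.** Take $u_*=1/2$, and let $b\in\{d,d-j\}$. We have $|b-(k+l)/2|\le(A+1)\sqrt n$, and both $k$ and $l$ have order $n$. By the central limit theorem, the event
$$k/2-\sqrt k\le b-B_l<k/2$$
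has probability bounded below by a positive constant independent of $\eta$. On this event, $1/50\le P_b\le1/2$.

We always have $P2^{-1/P}\le P/2$, and $P2^{-1/P}\le P/4$ when $P\le1/2$. Hence
$$\kappa_b(1/2)\le a_b/2-c_0$$
for some constant $0<c_0\le1/2$ independent of $\eta$. Also $a_d-a_{d-j}=O(j/\sqrt n)$, which is at most $c_0$ if $\eta$ is small enough. Thus
$$\kappa_d(1/2)\le(\alpha-c_0)/2,\qquad a_{d-j}-\kappa_{d-j}(1/2)\ge(\alpha+c_0)/2.$$
These imply (4) and (5) at $u_*$. ∎

### 2.6 Completion of the proof

Put $w=\alpha^{-1}\int_0^\alpha h(t)\,dt$. By (1), an $\alpha$-random set has expected rank $(1-w)m$. We must show that $w\le Ce^{-c\Delta}$, and we may assume $w>0$.

Let $t$ lie in $\mathcal I=[(1-c_0w/2)\alpha,\alpha]$. Since $w\alpha\le\alpha h(t)+(\alpha-t)$, we have $h(t)\ge w/2$. The first assertion of Lemma 5 gives $1-h(t)\ge1-h(\alpha)\ge w$.

Combining Lemmas 8 and 9, with $h=h(t)$, gives
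$$t(1-h)\le\kappa_d(h)+a_d\mathcal E(t),\qquad th\ge a_{d-j}-\kappa_{d-j}(h)-a_d\mathcal E(t).$$
If $h$ satisfies (4), use the first inequality and $t\ge(1-c_0/2)\alpha$. If $h$ satisfies (5), use the second and $t\le\alpha$. In both cases,
$$a_d\mathcal E(t)\ge c_0\alpha w/2\qquad(t\in\mathcal I).\tag{6}$$

On the other hand, $4^km^{-1/3}\le2^{-\delta n/6}\le2^{-j}$ and $\int_0^\alpha th'(t)\,dt\le\alpha$. By Lemma 6,
$$\int_{\mathcal I}\mathcal E(t)\,dt\le\alpha\left(e^{-n}+16\cdot2^{-j}+\frac{2n2^{-j}}w\right)\le\frac{19n\alpha2^{-j}}{w}.$$
The interval $\mathcal I$ has length $c_0\alpha w/2$. Integrating (6) therefore yields
$$w^3\le\frac{76n}{c_0^2}\cdot\frac{2^{-j}a_d}{\alpha}=\frac{76n}{c_0^2}\cdot\frac{m_{n-j,d}}{m_{n,d}}.$$

For $d\le\nu\le n$, a uniformly chosen subset of $[\nu]$ of size at most $d$ has mean size at least $d/2$. This is because $\binom\nu i\le\binom\nu{d-i}$ for $i\le d/2$. The probability that it avoids a given element is therefore $m_{\nu-1,d}/m_{\nu,d}\le1-\delta/2$. Hence
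$$w^3=O(ne^{-\delta j/2}).$$
Since $j\ge\eta\Delta$ and $\Delta\ge\sqrt n$, Theorem 4 follows. ∎

The transition window stated in the introduction follows at once. By (1), $\int_0^\alpha h=\int_\alpha^1(1-h)=w\alpha$. Monotonicity then gives $h((1-\sqrt w)\alpha)\le\sqrt w$ and $h((1+\sqrt w)\alpha)\ge1-\sqrt w$.

## 3. Proof of Theorem 3

Now $d=2$, so $m=1+n+\binom n2\ge n^2/2$. The notation introduced in Section 2 is no longer in force.

The argument of [A1] works modulo $2$ and stops about $n$ vectors short of a basis. Working modulo an exponentially large prime lets us stop only $O(1)$ vectors short. The main task is to count the polynomials that are not equidistributed. We use decoupling as in [CTV], Halász's sumset argument [H], and a counting approach in the spirit of [FJLS] and [CMMM].

Fix $\epsilon=1/1200$. Let $0<c<1/2$ be a small constant, and choose a prime $p$ with $2^{cn}\le p\le2^{cn+1}$. The constants $C$ and $C'$ below do not depend on $c$.

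For $a\in\mathbb F_p$, let $\|a\|$ be the distance from $a/p$ to the nearest integer. For a multilinear polynomial $f$ over $\mathbb F_p$ of degree at most two, and uniform $x\in V$, define
$$\rho(f)=\Pr(f(x)=0),\qquad\beta(f)=|\mathbb E\,e^{2\pi if(x)/p}|,\qquad\Xi_k(f)=\{\xi\ne0:\beta(\xi f)>2^{-k}\}.$$
For a nonempty list or set $\Xi$ of elements of $\mathbb F_p$, put
$$\|a\|_\Xi=\Bigl(\frac1{|\Xi|}\sum_{\xi\in\Xi}\|\xi a\|^2\Bigr)^{1/2}.$$
This satisfies the triangle inequality.

### 3.1 Counting biased polynomials

**Lemma 11.** *Let $k\ge1$ be an integer, and let $\boldsymbol\xi=(\xi_1,\dots,\xi_L)$ be a list of nonzero elements of $\mathbb F_p$. Put $b=\#\{a:\|a\|_{\boldsymbol\xi}\le3\epsilon\}$. The number of $f$ with $\xi_1,\dots,\xi_L\in\Xi_k(f)$ is at most*
$$\min\{2^m,n^{Ckn}\}\,(2^Lp/b)^{Ckn}\,b^m.$$

*Proof.* Fix such an $f$. Let $F$ be the symmetric matrix with zero diagonal whose entry $F_{il}$ is the coefficient of $x_ix_l$. Call $u\in\{0,\pm1\}^n$ *$t$-small* if
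$$\sum_{l=1}^n\|\xi_t(Fu)_l\|^2\le4k.$$

**Step 1: every set $I$ of $2k+1$ indices supports a nonzero $t$-small vector.** Write $x=(y,z)$, where $y$ is the part indexed by $I$. Apply Cauchy–Schwarz in $z$ and use $\cos(\pi\|a\|)\le2^{-\|a\|^2}$. This gives
$$2^{-2k}<\beta(\xi_tf)^2\le\mathbb E_{y,y'}\,2^{-\sum_{l\notin I}\|\xi_t(F(y-y'))_l\|^2}.$$
The pairs with $y=y'$ contribute $2^{-2k-1}$. So for some $u=y-y'\ne0$, the sum over $l\notin I$ is at most $2k+1$. The indices in $I$ add at most $(2k+1)/4$, and the total is at most $4k$.

**Step 2: a few columns approximately determine the others.** For $J\subseteq[n]$ and $i\notin J$, say that $i$ is *$t$-tied* to $J$ if some $t$-small vector $u$ has $u_i=1$ and support in $J\cup\{i\}$.

Start with $J=\varnothing$. While some $i\notin J$ fails to be $t$-tied for more than $\epsilon^2L$ values of $t$, add it to $J$.

For a fixed $t$, at most $2k$ indices fail to be $t$-tied when they are added. Otherwise Step 1 gives a nonzero $t$-small vector supported on such indices. The last-added index in its support would then have been $t$-tied. Double counting shows that the final set satisfies $|J|\le2k/\epsilon^2$.

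**Step 3: encoding.** For $i\notin J$, let $u^{i,t}$ witness that $i$ is $t$-tied to $J$. If there is no witness, let $u^{i,t}$ be the $i$th unit vector. Put
$$\Lambda_{il}=\frac1L\sum_{t=1}^L\|\xi_t(Fu^{i,t})_l\|^2.$$
The values of $t$ without a witness contribute at most $\epsilon^2$ to each $\Lambda_{il}$. The others contribute at most $4k$ to $\sum_l\Lambda_{il}$. Hence, for each $i\notin J$, at most $4k/\epsilon^2$ indices $l$ have $\Lambda_{il}>2\epsilon^2$.

Call a coefficient of $f$ *free* if it is of one of these types:

- a constant or linear coefficient;
- $F_{il}$ with $i\in J$ or $l\in J$;
- $F_{il}$ with $i<l$, both outside $J$, and $\Lambda_{il}>2\epsilon^2$.

The number $g$ of free coefficients is at most $8kn/\epsilon^2$.

Record $J$, the vectors $u^{i,t}$, and the positions of the free coefficients. The number of possible records is at most
$$2^n\,3^{2knL/\epsilon^2}\min\{2^m,(m+1)^{8kn/\epsilon^2}\}.$$
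Then specify the free coefficients, in at most $p^g$ ways.

For each remaining coefficient $F_{il}$ with $i<l$, the differences $(Fu^{i,t})_l-F_{il}$ are now known. Any two values $a,a'$ of $F_{il}$ compatible with $\Lambda_{il}\le2\epsilon^2$ satisfy $\|a-a'\|_{\boldsymbol\xi}\le2\sqrt2\,\epsilon<3\epsilon$. So there are at most $b$ such values. Each record therefore accounts for at most $p^gb^{m-g}$ polynomials, which proves the lemma. ∎

Put $k_0=\lceil2\log_2p\rceil$. Call $f$ *exceptional* if $\Xi_{k_0}(f)\ne\varnothing$.

**Lemma 12.** *If $c$ is small enough, there are at most $(p/28)^m$ exceptional polynomials. Moreover, for each fixed integer $s\ge0$ and all sufficiently large $n$,*
$$\sum_{f\text{ exceptional}}\rho(f)^{m-s}\le2.$$

*Proof.* Apply Lemma 11 with $L=1$ and $k=k_0$. Here $5\epsilon p\le b\le7\epsilon p$. Summing over $\xi_1$, the number of exceptional polynomials is at most
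$$p\,(2/(5\epsilon))^{Ck_0n}(14\epsilon p)^m=2^{O(cm)}(14\epsilon p)^m.$$
Since $14\epsilon<1/85$, this is at most $(p/28)^m$ for small $c$.

For the second assertion, put
$$M(f)=\max_{1\le k\le k_0}2^{-k/2}|\Xi_k(f)|.$$
Fourier inversion gives
$$p\rho(f)\le1+\sum_{\xi\ne0}\beta(\xi f)\le2+\sum_{k=1}^{k_0}2^{1-k}|\Xi_k(f)|\le2+5M(f).\tag{7}$$
The zero polynomial contributes $1$ to the sum. The exceptional polynomials with $M(f)\le1$ contribute at most $(p/28)^m(7/p)^{m-s}=o(1)$.

Group the remaining polynomials by a maximizing $k$ and by $R=|\Xi_k(f)|\ge2$. A nonzero multilinear quadratic is nonzero on at least a quarter of the cube. Together with (7), this gives
$$\rho(f)\le\rho_{k,R}:=\min\{3/4,\ 7\cdot2^{-k/2}R/p\}.$$

We next bound the size of each group. Let $\Xi=\Xi_k(f)$. If $\|a\|_\Xi\le1/10$, then
$$\frac1R\sum_{\xi\in\Xi}\cos(2\pi\xi a/p)\ge1-\frac{2\pi^2}{100}>0.8.$$
By Parseval's identity, there are at most $p/(0.64R)<p$ such elements $a$. They include the $30$-fold sumset of $\mathcal B=\{a:\|a\|_\Xi\le4\epsilon\}$. The Cauchy–Davenport theorem therefore gives
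$$|\mathcal B|\le b_R:=1+\lfloor p/(15R)\rfloor.$$

Sample a list $\boldsymbol\xi$ of $L=\lceil\epsilon^{-4}\ln p\rceil$ independent uniform elements of $\Xi$. By Hoeffding's inequality and a union bound over $a$, some outcome satisfies
$$\|a\|_\Xi^2\le\|a\|_{\boldsymbol\xi}^2+\epsilon^2\qquad\text{for all }a\in\mathbb F_p.$$
For this list, the quantity $b$ in Lemma 11 is at most $b_R$. Sum the bound of that lemma over the at most $p^L$ lists with $b\le b_R$. Since $L=O(n)$, $2^L=p^{O(1)}$ and $n\le p$, the group has at most $p^{C'kn}b_R^m$ members.

Finally, we have $b_R\rho_{k,R}\le2^{-k/20}$. Indeed, if $b_R>1$, then $b_R\le2p/(15R)$ and the product is at most $2^{-k/2}$. If $b_R=1$, use the bound $3/4$ for $k\le8$ and the bound $7\cdot2^{-k/2}$ for $k\ge9$.

For small $c$, the group therefore contributes at most
$$p^{C'kn+s}\,2^{-k(m-s)/20}\le2^{-km/40}.$$
Summing over $k\le k_0$ and $R<p$ gives $o(1)$. ∎

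### 3.2 The probability of dependence

Fix $c$ as in Lemma 12. We now follow the first-moment scheme of [A1, Lemma 3], with $p$ in place of $2$.

Fix $s\ge0$ and sample $r=m-s$ independent uniform points of $V$. Let $\nu$ be $r$ minus the rank over $\mathbb F_p$ of their evaluation vectors. Exactly $p^{s+\nu}$ polynomials vanish on the sample. Put $G_f=p\rho(f)-1$. Then, with $f$ uniform,
$$\mathbb E\,p^\nu=p^{-s}\sum_f\rho(f)^r=\mathbb E_f(1+G_f)^r.\tag{8}$$
By Lemma 12, the exceptional polynomials contribute at most $2p^{-s}$. For all other $f$, Fourier inversion gives $|G_f|\le1/p\le1/r$, and hence
$$(1+G_f)^r\le1+rG_f+\binom r2G_f^2+\binom r3G_f^3+r^4G_f^4.\tag{9}$$

Any three distinct cube points are affinely independent over $\mathbb F_p$. So, given four distinct cube points, some product of two affine functions vanishes at any three of them and not at the fourth. The values of a uniform $f$ are therefore four-wise independent and uniform. Since $G_f=N^{-1}\sum_x(p1_{f(x)=0}-1)$, we get
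$$\mathbb EG_f=0,\qquad\mathbb EG_f^2=\frac{p-1}N,\qquad|\mathbb EG_f^3|\le\frac{p^2}{N^2},\qquad\mathbb EG_f^4\le\frac{4p^2}{N^2}.$$
Including the exceptional polynomials in the average of the right side of (9) changes it by $O((mp)^428^{-m})$, which is negligible. Thus (8) gives
$$\Pr(\nu\ge1)\le\frac{\mathbb Ep^\nu-1}{p-1}\le\frac1N\binom r2+O\!\left(p^{-s-1}+\frac{m^4p}{N^2}\right).\tag{10}$$
Integer vectors that are independent modulo $p$ are independent over $\mathbb R$. So the case $s=0$ proves the bound $O(2^{-cn})$ stated in the introduction.

Now take $s=\lceil1/c\rceil$. By the Bonferroni inequalities, the sample contains a repeated point with probability $\binom r2/N-O(m^4/N^2)$. Every such sample is dependent. Subtracting this probability from (10) shows that a uniform $r$-element subset of $V$ is dependent modulo $p$ with probability $o(1/N)$.

Let $U$ be a uniform $(r-1)$-element subset of $V$. The expected number of $x\notin U$ for which $U\cup\{x\}$ is dependent is then $o(1)$. So, for almost every $U$, the real span of its evaluation vectors contains no other evaluation vector. Distinct such sets have distinct spans, and (F1) gives
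$$T_{n,2}\ge(1-o(1))\binom N{m-s-1}.$$
On the other hand,
$$Q_{n,2}\le2m\binom N{m-1}\le2mN^s\binom N{m-s-1}.$$
Hence $D_{n,2}=O(n)$. Since $\log_2Q_{n,2}\sim n^3/2$, Theorem 3 follows. ∎

## 4. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** By Theorem 4, an $\alpha$-random set $U$ has expected rank $(1-w)m$ with $w\le Ce^{-c\Delta}$. Its expected size is $m$. Thus (F2) and (F3) give
$$D_{n,d}\le NH_2(w\alpha)+O(mn^22^{-d}+n).$$
Since $\alpha\ge2^{-n}$,
$$NH_2(w\alpha)\le wm\log_2\frac e{w\alpha}=O(mn\sqrt w).$$
Also $m\ge2^d\ge2^{\delta n}$ and $\sqrt n\le\Delta\le2n$. After decreasing $c$, we obtain $D_{n,d}\le Cme^{-c\Delta}$. Dividing by $\log_2Q_{n,d}\ge m$ gives the bound on $E_{n,d}$. ∎

**Proof of Theorem 1.** Both bounds hold in each of the following ranges.

- For $d=1$, Xie's theorem gives $E_{n,1}=O(n^{-101})$.
- For $d=2$, Theorem 3 gives $E_{n,2}=O(n^{-2})$.
- For $3\le d\le\delta n$, [A1, Theorem 2] gives $E_{n,d}=O(n/m)$, and $m\ge\binom n3$.
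- For $\delta n<d<n/2$, Theorem 2 gives $E_{n,d}=O(e^{-c\sqrt n})$.
- For $d\ge n/2$, [A2, Theorem 1] gives $E_{n,d}=o(2^{-n})$. ∎
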